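\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\nc}{\mathbb{C}}
\newcommand{\nz}{\mathbb{Z}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\tht}{\widetilde{\theta}}
\newcommand{\kt}{\widetilde{\kappa}}
\newcommand{\pt}{\widetilde{p}}
\newcommand{\qt}{\widetilde{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\addtocounter{section}{-1}

\title[Vanishing Theta Constants and Jacobians]
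{Vanishing Theta Constants Characterize Only Hyperelliptic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that Mumford's characterization of hyperelliptic Jacobians by
vanishing theta constants has no analog for any other curve of genus
$g\ge4$. More precisely, every non-hyperelliptic Jacobian is a limit
of principally polarized abelian varieties which are not Jacobians,
have endomorphism ring $\nz$, and whose theta divisors have the same
multiplicities at all points of order two. Consequently, a locus of
non-hyperelliptic Jacobians is never a component of a locus defined by
such vanishing conditions. For $g\ge5$ it always lies in a component
whose dimension is larger by at least two. The proof uses square roots
of twisted canonical bundles and Prym varieties of double covers
branched at two nearby points.
\end{abstract}

\maketitle

\section{Introduction}

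A principally polarized abelian variety of dimension $g$ has
$2^{g-1}(2^g+1)$ even theta constants. For the Jacobian of a curve,
the ones that vanish correspond to the even square roots of the
canonical bundle which have sections. A general curve has no such
square roots, while a hyperelliptic curve has a great many. Mumford
\cite{Mu2} proved that an abelian variety with the same vanishing
theta constants as a hyperelliptic Jacobian is itself a hyperelliptic
Jacobian, and Poor \cite{Po} replaced the non-vanishing conditions in
this theorem by indecomposability. These results solve the Schottky
problem for hyperelliptic curves by equations of the simplest possible
kind.

Many other curves have vanishing theta constants. H.~Farkas \cite{Fa}
and Accola \cite{Ac1,Ac2} related them to automorphisms and used them
to describe special loci inside the moduli space of curves. Beauville
\cite{Be2} counted those which are forced by an involution. On a
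bielliptic curve their number grows exponentially with $g$, although
the moduli space of abelian varieties has dimension only $g(g+1)/2$.

This raises the question of which Jacobians are characterized
\emph{among all abelian varieties} by their vanishing theta constants.
It is an instance of the Schottky problem for special loci of curves
discussed by Grushevsky \cite[\S3]{Gr}, though we do not know a place
where it is stated in this generality. There are positive results if
more information is allowed. Grushevsky and Salvati Manni \cite{GSM}
characterized Jacobians of genus four with a vanishing theta constant
by adding a condition on the rank of the tangent cone, and Agostini
and Chua \cite{AC} obtained a characterization up to extra components
in genus five.

In this paper we answer the question in every genus $g\ge4$: a
Jacobian is characterized in this way if and only if it is
hyperelliptic (Theorem~\ref{thm:main}). The answer remains the same if
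one prescribes the exact multiplicity of the theta divisor at every
point of order two, and if one asks only for a characterization in a
neighborhood of the given Jacobian. In particular, allowing extra
components does not help. For $g\ge5$, a $d$-dimensional family of
non-hyperelliptic Jacobians satisfying any collection of such
vanishing conditions lies in a family of dimension at least $d+2$ of
abelian varieties satisfying the same conditions
(Theorem~\ref{thm:dim}).

The reason is that every Jacobian has a two-parameter deformation
which preserves all of these multiplicities. It consists of the Prym
varieties of the double covers of the curve branched at two nearby
points $p$ and $q$. A very general member of this family has
endomorphism ring $\nz$. Thus the vanishing conditions produced by an
automorphism of a curve do not force an abelian variety to have any
extra endomorphisms.

Several ingredients are classical. The Schottky--Jung relations for
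covers with two branch points are due to Farkas and Rauch \cite{FR},
Fay \cite[Ch.~V]{Fay}, and Mumford \cite{Mu1}. The singular points of
a Prym theta divisor which come from sections on the base curve were
found by Mumford \cite{Mu1}, and for unramified covers their
multiplicities were computed by Casalaina-Martin \cite{CM}. Jacobians
as limits of Prym varieties, and the problem of telling the two apart,
are studied in \cite{Be1,Mu1,Sh}. We add two things. The first is
that, on an arbitrary curve, \emph{no} square root of $K(p-q)$ has a
section when $p$ and $q$ are general. The second is a fourth-order
expansion of the Prym period matrix, which measures how it leaves the
Jacobian locus in terms of the second Gaussian map.

In the first section we fix notation and state the facts about theta
functions and Jacobians that we use.

In the second section we prove the vanishing theorem for roots of a
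line bundle twisted by a moving point.

In the third section we construct the family of Prym varieties and
show that it preserves the multiplicities at points of order two.

In the fourth section we expand the Prym period matrix and compare it
with the period matrix of a nearby curve.

In the fifth section we state and prove the main theorems.

\section{Theta constants and the Jacobian locus}

In this section we collect the standard results on which the paper
depends. We work over $\nc$. Curves are smooth, projective, connected,
and of genus at least two, unless stated otherwise.

\subsection{Theta functions}

Let $\HH_g$ be the Siegel upper half-space, and for $\tau\in\HH_g$ put
$A_\tau=\nc^g/(\tau\nz^g+\nz^g)$. For a characteristic
$m=(m',m'')\in\{0,1\}^{2g}$, let
\[
\theta_m(\tau,u)=\sum_{n\in\nz^g+m'/2}
\exp\bigl(\pi i\,n^T\tau n+2\pi i\,n^T(u+m''/2)\bigr).
\]
We write $\theta=\theta_0$. Up to a nowhere vanishing factor,
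$\theta_m(\tau,u)$ is equal to $\theta(\tau,u+h_m)$, where
$h_m=(\tau m'+m'')/2$. The functions
\[
\Theta_\epsilon(\tau,u)=\sum_{k\equiv\epsilon\ (\mathrm{mod}\ 2)}
\exp\bigl(\tfrac12\pi i\,k^T\tau k+2\pi i\,k^Tu\bigr),
\qquad \epsilon\in(\nz/2)^g,
\]
form a basis of the space of second order theta functions. Rearranging
the series gives the usual identities
\begin{align}
\theta(\tau,u+v)\,\theta(\tau,u-v)
 &=\sum_\epsilon\Theta_\epsilon(\tau,u)\,\Theta_\epsilon(\tau,v),
 \label{eq:add}\\
\theta_m(\tau,v)^2
 &=\sum_\epsilon(-1)^{\epsilon\cdot m''}
   \Theta_{\epsilon+m'}(\tau,0)\,\Theta_\epsilon(\tau,v),
 \label{eq:square}\\
\Theta_\epsilon(\tau,u+h_m)
 &=c_m(\tau,u)\,(-1)^{\epsilon\cdot m''}\Theta_{\epsilon+m'}(\tau,u),
 \label{eq:shift}
\end{align}
where $c_m(\tau,u)$ is nonzero and does not depend on $\epsilon$.

\begin{df}
The \emph{multiplicity} $\mu_m(\tau)$ is the order of vanishing of
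$\theta_m(\tau,u)$ at $u=0$. Given a collection $\br=(r_m)$ of
non-negative integers, the corresponding \emph{vanishing locus} is
\[
Z(\br)=\{\tau\in\HH_g:\ \mu_m(\tau)\ge r_m\text{ for all }m\}.
\]
\end{df}

The set $Z(\br)$ is closed and analytic. In particular, each $\mu_m$
is upper semicontinuous. The common zero locus of any set of theta
constants $\theta_m(\tau,0)$ is a vanishing locus, with all $r_m$
equal to $0$ or $1$.

\subsection{Jacobians}

A \emph{marking} of a curve $C$ of genus $g$ is a symplectic basis
$a_i,b_i$ of $H_1(C,\nz)$. It determines normalized differentials
$\omega_1,\dots,\omega_g\in H^0(K)$ and a period matrix $\tau$ by
$\int_{a_j}\omega_i=\delta_{ij}$ and $\int_{b_j}\omega_i=\tau_{ij}$.
We denote by $\JJ_g\subset\HH_g$ the set of period matrices of marked
curves. For $u\in\nc^g$, we denote by $N_u$ the line bundle of degree
zero corresponding to $u$ under the Abel--Jacobi isomorphism.

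\begin{thm}[Riemann, Kempf; see \cite{Ke} and
{\cite[Ch.~I, VI]{ACGH}}]\label{thm:RK}
There is a square root $\kappa_0$ of $K$ with the following property.
Let $u\in\nc^g$, $L=\kappa_0\otimes N_u$, and $r=h^0(L)$. Then
$\theta(\tau,\cdot)$ vanishes to order exactly $r$ at $u$. Moreover,
if $\phi_i$ and $\psi_j$ are bases of $H^0(L)$ and
$H^0(K\otimes L^{-1})$, then near $u$ the function
$\theta(\tau,\cdot)$ is a unit times the determinant of an $r\times r$
matrix of holomorphic functions which vanish at $u$ and whose
differentials at $u$ are the products $\phi_i\psi_j\in H^0(K)$.
\end{thm}

Here the cotangent space of $\nc^g$ is identified with $H^0(K)$ by
$du_i\mapsto\omega_i$. The square roots of $K$ are the bundles
$\kappa_m=\kappa_0\otimes N_{h_m}$, and the theorem gives
\begin{equation}\label{eq:muh}
\mu_m(\tau)=h^0(\kappa_m).
\end{equation}

We identify a symmetric matrix $Q$ with the quadratic form
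$Q(v)=v^TQv$, and also with the linear form $X\mapsto\sum Q_{ij}X_{ij}$
on the tangent space of $\HH_g$. Let $I_2(C)$ be the space of those
$Q$ for which $\sum Q_{ij}\omega_i\omega_j=0$.

\begin{prop}\label{prop:torelli}
Let $\tau$ be a period matrix of a non-hyperelliptic curve $C$. In a
neighborhood of $\tau$, the set $\JJ_g$ is a closed submanifold, and
it is the isomorphic image of the base of the universal deformation of
$C$. Its conormal space at $\tau$ is $I_2(C)$.
\end{prop}

\begin{proof}
By the local Torelli theorem \cite{OS}, the period map embeds the base
of the universal deformation as a germ $V$ with conormal space
$I_2(C)$. It remains to see that $\JJ_g$ has no other points near
$\tau$. Suppose that $\tau_n\to\tau$ are period matrices of curves
$C_n$. The Torelli map extends to a map from the space of stable
curves to the Satake compactification, and the fiber over $A_\tau$
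consists of $C$ alone. Hence $C_n\to C$. Since the modular group acts
properly discontinuously, for large $n$ the point $\tau_n$ lies in a
translate of $V$ by the stabilizer of $\tau$. By Torelli's theorem
this stabilizer is $\pm\Aut(C)$, and so it preserves $V$.
\end{proof}

Finally, we state Mumford's theorem in a form which does not refer to
a particular marking.

\begin{thm}[Mumford {\cite[Ch.~IIIa, \S9]{Mu2}}]\label{thm:mumford}
Let $\tau$ be a period matrix of a hyperelliptic curve. If exactly the
same theta constants vanish at $\tau'\in\HH_g$ as at $\tau$, then
$\tau'$ is a period matrix of a hyperelliptic curve.
\end{thm}

\section{Roots of a line bundle twisted by a moving point}

In this section we show that twisting by one general point removes the
sections of all roots of a line bundle at once. For comparison,
Marcucci and Pirola \cite{MP} showed that at least $2^g$ of the square
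roots of an arbitrary line bundle of degree $2g-2$ have no sections.

\begin{prop}\label{prop:roots}
Let $C$ be a curve of genus $g$, let $n\ge2$, and let $N$ be a line
bundle of degree $n(g-1)-1$. For all but finitely many $p\in C$, no
$n$-th root of $N(p)$ has a nonzero section.
\end{prop}

\begin{proof}
The pairs $(p,L)$ with $L^{\otimes n}\cong N(p)$ form a finite
unramified cover of $C$. The condition $h^0(L)>0$ is Zariski closed,
so it is enough to show that $h^0(L)=0$ at a general point of each
component $X$ of this cover.

For $j\in\nz$ put $L_j=L(jp)$. When $|j|$ is large, $h^0(L_j)$ depends
only on the degree. Hence there is a dense open subset of $X$ on which
all of the numbers $h^0(L_j)$ are constant. We take $(p,L)$ in this
subset.

Identify the tangent spaces of the Picard variety with $H^0(K)^*$. In
a local coordinate, the derivative of $p\mapsto\co(p)$ is the
functional $\mathrm{ev}_p$ of evaluation at $p$. Therefore the
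derivative of $(p,L)\mapsto L_j$ is $(j+1/n)\,\mathrm{ev}_p$. Since
$h^0(L_j)$ is constant, every section of $L_j$ extends to first order.
It follows that this derivative annihilates the image of the product
map
\[
H^0(L_j)\otimes H^0(K\otimes L_j^{-1})\longrightarrow H^0(K)
\]
(see \cite[Ch.~IV, \S4]{ACGH}). But $j+1/n$ is never zero. We conclude
that, for every $j$, either all sections of $L_j$ vanish at $p$ or all
sections of $K\otimes L_j^{-1}$ vanish at $p$.

Put $d_j=h^0(L_j)-h^0(L_{j-1})\in\{0,1\}$. The first alternative says
that $d_j=0$. By Riemann--Roch, the second says that $d_{j+1}=1$. Thus
the sequence $(d_j)$ is non-decreasing, and so at least one of the
numbers
\[
h^0(L)=\sum_{j\le0}d_j,\qquad h^1(L)=\sum_{j>0}(1-d_j)
\]
is zero. They are equal because $\deg L=g-1$, so both are zero.
\end{proof}

\begin{df}
A pair $(p,q)$ of distinct points of $C$ is \emph{good} if no square
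root of $K(p-q)$ has a nonzero section.
\end{df}

Taking $n=2$ and $N=K(-q)$ in the proposition, we obtain the
following.

\begin{crl}\label{crl:good}
For every curve $C$, the good pairs are dense in $C\times C$.
\end{crl}

\section{Double covers branched at two points}\label{sec:covers}

In this section we construct the deformation of a Jacobian and compute
its multiplicities. Fix a marked curve $C$ with period matrix $\tau$,
and a coordinate $z$ identifying a small open subset of $C$ with the
disc $\{|z|<3\}$. We represent the cycles $a_i,b_i$ by loops lying
outside this disc, and we put $D=\{|z|<1/2\}$.

\subsection{The Prym matrix}

For $p,q\in D$, consider the open curve
\[
A=\{(z,y):\ |z|<3,\ y^2=(z-p)(z-q)\}.
\]
Over $1/2<|z|<3$ it consists of the two sheets
$y=\pm z\sqrt{1-p/z}\sqrt{1-q/z}$, where the square roots take their
principal values. We glue a copy $C'$ of $C\setminus\overline D$ to
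the sheet with the plus sign, and a second copy $C''$ to the other
sheet. The result is a double cover
\[
\pi:\Ct\longrightarrow C,
\]
whose involution we denote by $\sigma$. If $p\ne q$, then $\Ct$ is
smooth of genus $2g$, the curve $A$ is an annulus, and $\pi$ is
ramified at two points $\pt$ and $\qt$. If $p=q$, then $\Ct$ is the
union of two copies of $C$ meeting at a node.

The lifts $a_i',b_i'$ to $C'$ and $a_i'',b_i''$ to $C''$ give a
marking of $\Ct$. The curves $\Ct$ form a family of stable curves of
compact type over $D\times D$. Hence the normalized differentials
$\omega_i',\omega_i''$ depend holomorphically on $(p,q)$, including
along the diagonal. They are exchanged by $\sigma$, and
$\omega_i'+\omega_i''=\pi^*\omega_i$. Put $w_i=\omega_i'-\omega_i''$,
so that $\sigma^*w_i=-w_i$ and $\int_{a_j'}w_i=\delta_{ij}$.

\begin{df}
The \emph{Prym matrix} $\Pi=\Pi(p,q)$ is given by
$\Pi_{ij}=\int_{b_j'}w_i$.
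\end{df}

The period matrix of $\Ct$ is
\[
\frac12\begin{pmatrix}\tau+\Pi&\tau-\Pi\\ \tau-\Pi&\tau+\Pi\end{pmatrix}.
\]
It follows that $\Pi\in\HH_g$. Thus we have a holomorphic map
\[
\Pi:D\times D\longrightarrow\HH_g,\qquad \Pi(p,p)=\tau .
\]
For $p\ne q$, the abelian variety $A_\Pi$ is the Prym variety of
$\pi$.

Let $\tht$ be the Riemann theta function of $\Ct$. Its series runs
over pairs $(n',n'')\in\nz^g\times\nz^g$. Writing it in terms of
$n'+n''$ and $n'-n''$, which are congruent modulo $2$, we obtain
\begin{equation}\label{eq:decomp}
\tht(u+v,u-v)=\sum_\epsilon\Theta_\epsilon(\tau,u)\,\Theta_\epsilon(\Pi,v).
\end{equation}
In these coordinates $\pi^*N_u$ corresponds to $(u,u)$, and $\sigma$
exchanges the two factors of $\nc^g\times\nc^g$.

\subsection{The Schottky--Jung relation}

The next proposition is a form of the classical Schottky--Jung
relations \cite{FR,Fay,Mu1}. We include a proof because we need to
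know which line bundle corresponds to each characteristic.

\begin{prop}\label{prop:SJ}
Let $p\ne q$, and let $m$ be a characteristic. There are a vector
$u_m\in\nc^g$ and a constant $c\ne0$ such that
\begin{equation}\label{eq:SJ}
\theta_m(\Pi,v)^2=c\,\tht(u_m+v,u_m-v)\qquad\text{for all }v\in\nc^g.
\end{equation}
The line bundle on $\Ct$ attached to the point $(u_m,u_m)$ in
Theorem~\ref{thm:RK} is $(\pi^*\kappa_m)(\pt)$. Its direct image is
$\kappa_m\oplus L_m$, where $L_m$ is a square root of $K(p-q)$.
\end{prop}

\begin{proof}
Let $\kt_0$ be the square root of $K_{\Ct}$ given by
Theorem~\ref{thm:RK}. The function $\tht$ is invariant under $\sigma$,
and a theta divisor is not preserved by any nonzero translation.
Therefore $\sigma^*\kt_0\cong\kt_0$, and $\sigma$ lifts to an
involution of $\kt_0$ in two ways, which differ by a sign.

Each lift acts on the fibers at $\pt$ and $\qt$ by opposite signs.
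Otherwise $\kt_0$ would descend to $C$, which is impossible because
its degree is odd. The two lifts therefore give isomorphisms
\[
\kt_0\cong(\pi^*M_1)(\pt)\cong(\pi^*M_2)(\qt),
\]
where $M_1$ and $M_2$ have degree $g-1$. The invariant local sections
for the two lifts are the sections of $M_1$ and of $M_2$,
respectively, so $\pi_*\kt_0=M_1\oplus M_2$. Taking norms gives
\begin{equation}\label{eq:norm}
M_2^{\otimes2}\cong M_1^{\otimes2}(p-q).
\end{equation}
In particular, $M_1\not\cong M_2$.

Write $M_k=\kappa_0\otimes N_{e_k}$. Since
\[
h^0(\kt_0\otimes\pi^*N_u)=h^0(M_1\otimes N_u)+h^0(M_2\otimes N_u),
\]
the zero set of the function $\tht(u,u)$ on $A_\tau$ is the union of
the two distinct irreducible divisors $\theta(\tau,u+e_k)=0$. By
\eqref{eq:decomp}, this function is a second order theta function.
Hence both divisors occur with multiplicity one, and by the theorem of
the square $e_1+e_2$ is a period. We may thus take $e_2=e$ and
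$e_1=-e$, and then $\tht(u,u)$ is a nonzero multiple of
$\theta(\tau,u+e)\theta(\tau,u-e)$. Comparing \eqref{eq:add} with
\eqref{eq:decomp}, we find a constant $c'\ne0$ such that
\begin{equation}\label{eq:prop}
\Theta_\epsilon(\Pi,0)=c'\,\Theta_\epsilon(\tau,e)
\qquad\text{for all }\epsilon .
\end{equation}

Now put $u_m=e+h_m$. By \eqref{eq:decomp}, \eqref{eq:shift}, and
\eqref{eq:prop}, the function $\tht(u_m+v,u_m-v)$ is a nonzero
constant multiple of
\[
\sum_\epsilon(-1)^{\epsilon\cdot m''}
\Theta_{\epsilon+m'}(\Pi,0)\,\Theta_\epsilon(\Pi,v).
\]
This sum is $\theta_m(\Pi,v)^2$ by \eqref{eq:square}, which proves
\eqref{eq:SJ}. Finally, $M_1\otimes N_{u_m}=\kappa_m$, and
$L_m=M_2\otimes N_{u_m}$ is a square root of $K(p-q)$ by
\eqref{eq:norm}.
\end{proof}

\subsection{The multiplicities}

\begin{thm}\label{thm:mult}
For all $(p,q)\in D\times D$ and all characteristics $m$, we have
\[
\mu_m(\Pi(p,q))\ge\mu_m(\tau).
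\]
Equality holds for all $m$ when $(p,q)$ lies in a suitable
neighborhood of the diagonal.
\end{thm}

\begin{proof}
The inequality is a closed condition on $(p,q)$. By
Corollary~\ref{crl:good}, we may therefore assume that $(p,q)$ is
good. Put $r=\mu_m(\tau)$, so that $r=h^0(\kappa_m)$ by
\eqref{eq:muh}, and let $\phi_1,\dots,\phi_r$ be a basis of
$H^0(\kappa_m)$.

Let $\widetilde L=(\pi^*\kappa_m)(\pt)$. Since $h^0(L_m)=0$,
Proposition~\ref{prop:SJ} shows that the sections $\pi^*\phi_i$ form a
basis of $H^0(\widetilde L)$. We have
$K_{\Ct}=(\pi^*K)(\pt+\qt)$, and hence
\[
K_{\Ct}\otimes\widetilde L^{-1}=(\pi^*\kappa_m)(\qt).
\]
By Riemann--Roch this bundle also has $r$ independent sections, so the
$\pi^*\phi_j$ form a basis of them as well. The product of
$\pi^*\phi_i$ and $\pi^*\phi_j$ in $H^0(K_{\Ct})$ is the pullback of
the differential $\phi_i\phi_j$ on $C$. It is thus a linear
combination of the forms $\omega_k'+\omega_k''$, and as a cotangent
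vector it vanishes on the subspace $\{(v,-v)\}$ of
$\nc^g\times\nc^g$.

Now apply Theorem~\ref{thm:RK} to $\Ct$ at the point $(u_m,u_m)$. It
shows that, near $v=0$, the function $\tht(u_m+v,u_m-v)$ is a unit
times the determinant of an $r\times r$ matrix whose entries vanish to
order at least two. This determinant vanishes to order at least $2r$.
By \eqref{eq:SJ}, we get $\mu_m(\Pi)\ge r$.

Near the diagonal, the opposite inequality follows from
$\Pi(p,p)=\tau$ and the upper semicontinuity of $\mu_m$.
\end{proof}

\section{The expansion of the Prym matrix}\label{sec:expansion}

In this section we show that $\Pi$ agrees to third order with the
period matrix of a curve, and we compute the difference in order four.
We use the coordinates
\[
p=x+t,\qquad q=x-t,
\]
with $x$ and $t$ small. In the disc we write $\omega_i=F_i(z)\,dz$, we
denote by $F$ the column vector with entries $F_i$, and we denote its
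derivative by $F'$.

\subsection{A comparison curve}

Put $\zeta=z-x$. On the sheet $C'$ we have
\[
y=\zeta\sqrt{1-t^2/\zeta^2}.
\]
On the annulus $3/4<|z|<5/2$ this function is univalent and close to
$z$. Remove from $C$ the closed disc bounded by the contour $|y|=1$,
and glue in the disc $\{|y|<2\}$ along the annulus $1<|y|<2$. This is
a variation of Schiffer type. It gives a holomorphic family of curves
$C_{x,t}$, marked by the same cycles $a_i,b_i$, with $C_{x,0}=C$. Let
\[
T(x,t)\in\JJ_g
\]
be the period matrix of $C_{x,t}$.

\begin{prop}\label{prop:expansion}
As $t\to0$, we have
\begin{align}
\Pi&=\tau+\pi i\,t^2F(x)F(x)^T+O(t^3),\label{eq:two}\\
\Pi&=T(x,t)+\frac{\pi i}{8}\,t^4F'(x)F'(x)^T+O(t^5).\label{eq:four}
\end{align}
\end{prop}

\begin{proof}
Let $\Gamma$ be the contour $|y|=3/2$, oriented counterclockwise, and
let $S$ be the part of $C$ outside $\Gamma$. The bordered surface $S$
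is contained in each of $C$, $C_{x,t}$, and $C'\subset\Ct$. Let
$\alpha$ and $\beta$ be holomorphic differentials on a neighborhood of
$S$. By Stokes' theorem, $\alpha$ has a single-valued primitive $\Phi$
near $\Gamma$. The Riemann bilinear relation then reads
\begin{equation}\label{eq:bilinear}
\sum_k\left(\int_{a_k}\alpha\int_{b_k}\beta
 -\int_{b_k}\alpha\int_{a_k}\beta\right)=\oint_\Gamma\Phi\,\beta .
\end{equation}

We will take $\alpha=w_i$. For $t\ne0$ the contour $\Gamma$ generates
the homology of the annulus $A$, so $w_i$ has a primitive $\Phi_i$ on
all of $A$. Choose the additive constant so that
$\Phi_i\circ\sigma=-\Phi_i$. Then
\[
\Phi_i=y\,G_i(\zeta),
\]
where $G_i$ is holomorphic on the whole disc $|z|<3$. The additive
constant is determined by the condition
$\oint_\Gamma\Phi_i\,d\zeta/y=0$, because
$\oint_\Gamma d\zeta/y=2\pi i$. Hence $\Phi_i$ depends holomorphically
on $(x,t)$ near $\Gamma$, including at $t=0$. By Cauchy's formula, so
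does $G_i$. At $t=0$ we have $y=\zeta$ and $w_i=\omega_i$ on $C'$, and
so
\begin{equation}\label{eq:G}
G_i(\zeta)\big|_{t=0}=F_i(x)+\tfrac12F_i'(x)\,\zeta+O(\zeta^2).
\end{equation}

First let $\beta=\omega_j$. On $\Gamma$ we have
$y=\zeta-t^2/(2\zeta)+O(t^4)$. Therefore \eqref{eq:bilinear} and
\eqref{eq:G} give
\[
\tau_{ij}-\Pi_{ij}=\oint_\Gamma y\,G_i(\zeta)F_j(x+\zeta)\,d\zeta
=-\pi i\,t^2F_i(x)F_j(x)+O(t^3),
\]
which is \eqref{eq:two}.

Next let $\beta$ be the $j$-th normalized differential of $C_{x,t}$.
On the disc $|y|<2$ it has the form $E_j(y)\,dy$, where $E_j$ is
holomorphic in $y$, $x$, and $t$. At $t=0$ we have
$E_j(y)=F_j(x+y)$. Split $G_i$ into its even and odd parts,
\[
G_i(\zeta)=G_i^+(\zeta^2)+\zeta\,G_i^-(\zeta^2).
\]
Since $\zeta^2=y^2+t^2$, on $\Gamma$ we have
\[
\Phi_i=y\,G_i^+(y^2+t^2)+y\zeta\,G_i^-(y^2+t^2),\qquad
y\zeta=y^2+\frac{t^2}{2}-\frac{t^4}{8y^2}+O(t^6).
\]
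The functions $G_i^\pm(y^2+t^2)$ are holomorphic for $|y|\le3/2$.
Up to $O(t^6)$, only the term containing $y^{-2}$ contributes to
\eqref{eq:bilinear}. We obtain
\[
T_{ij}-\Pi_{ij}
=-\frac{t^4}{8}\cdot2\pi i\cdot G_i^-(t^2)\,E_j'(0)+O(t^6).
\]
At $t=0$ we have $G_i^-(0)=F_i'(x)/2$ by \eqref{eq:G}, and
$E_j'(0)=F_j'(x)$. This proves \eqref{eq:four}.
\end{proof}

\begin{crl}\label{crl:normal}
Let $f$ be a holomorphic function near $\tau$ which vanishes on
$\JJ_g$, and let $Q$ be its differential at $\tau$. Then
\[
f(\Pi)=\frac{\pi i}{8}\,t^4\,Q(F'(x))+O(t^5).
\]
\end{crl}

\begin{proof}
We have $f(T(x,t))=0$ and $T(x,0)=\tau$. Expand $f$ around $T(x,t)$
and use \eqref{eq:four}.
\end{proof}

\subsection{Quadrics of rank four}

Up to sign, the map $Q\mapsto Q(F')\,dz^4$ is the second Gaussian map
$I_2(C)\to H^0(K^{\otimes4})$. It also appears in the formula of
Colombo, Pirola, and Tortora \cite{CPT} for the second fundamental
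form of the period map. We only need a weak lower bound for its rank.
We obtain it from the known formula for its value on quadrics of rank
at most four (see \cite{CF}).

\begin{lm}\label{lm:gauss}
The functions $x\mapsto Q(F'(x))$, with $Q\in I_2(C)$, span a space of
dimension at least one if $g=4$, and at least two if $g\ge5$.
\end{lm}

\begin{proof}
The line bundles $L$ of degree $g-1$ with $h^0(L)\ge2$ form a
non-empty set of dimension at least $g-4$ \cite[Ch.~V]{ACGH}. For such
an $L$, choose independent sections $\phi_1,\phi_2$ of $L$ and
$\psi_1,\psi_2$ of $K\otimes L^{-1}$. Write
$\phi_i\psi_j=\ell_{ij}(\omega_1,\dots,\omega_g)$, where the
$\ell_{ij}$ are linear forms. The quadric
$Q_L=\ell_{11}\ell_{22}-\ell_{12}\ell_{21}$ lies in $I_2(C)$. In local
trivializations,
\begin{align*}
Q_L(F')&=(\phi_1\psi_1)'(\phi_2\psi_2)'-(\phi_1\psi_2)'(\phi_2\psi_1)'\\
&=-(\phi_1\phi_2'-\phi_1'\phi_2)(\psi_1\psi_2'-\psi_1'\psi_2).
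\end{align*}
The two Wronskians are nonzero global sections of $K\otimes L^2$ and
$K^3\otimes L^{-2}$. Hence $Q_L(F')$ is not identically zero.

Suppose that all of the functions $Q_L(F')$ are proportional. Then the
corresponding sections of $K^{\otimes4}$ all have the same divisor.
The divisor of the first Wronskian is part of this fixed divisor, so
there are only finitely many possibilities for $K\otimes L^2$, and
hence for $L$. This is impossible when $g\ge5$.
\end{proof}

\section{Jacobians in the vanishing loci}

In this section we combine the results of Sections~\ref{sec:covers}
and~\ref{sec:expansion} to answer the question raised in the
introduction.

\subsection{The deformation of a Jacobian}

\begin{thm}\label{thm:deform}
Let $\tau$ be a period matrix of a curve $C$ of genus $g\ge2$. There
are a connected neighborhood $U$ of $0$ in $\nc^2$ and a holomorphic
map $\Pi:U\to\HH_g$ of generic rank two, with $\Pi(0)=\tau$, which
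have the following properties.
\begin{enumerate}
\item For every $s\in U$ and every $m$, we have
$\mu_m(\Pi(s))=\mu_m(\tau)$.
\item For $s$ outside a countable union of proper analytic subsets of
$U$, we have $\End(A_{\Pi(s)})=\nz$.
\item If $g\ge4$ and $C$ is not hyperelliptic, then
$\Pi(s)\notin\JJ_g$ for $s$ outside a proper analytic subset of $U$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Pi$ be the Prym matrix, and let $U$ be a small polydisc in the
coordinates $(x,t)$. Property (1) is Theorem~\ref{thm:mult}.

The vectors $F(x)$ are nonzero because $K$ has no base points. As $x$
runs through any disc, they span $\nc^g$. By \eqref{eq:two},
\[
\partial_t\Pi=2\pi i\,t\,FF^T+O(t^2),\qquad
\partial_x\Pi=\pi i\,t^2(FF^T)'+O(t^3).
\]
For general $x$ the vectors $F$ and $F'$ are independent, and so are
the matrices $FF^T$ and $(FF^T)'$. Hence $\Pi$ has generic rank two.

To prove (2), recall that the endomorphisms of $A_\Pi$ correspond to
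the quadruples of integer $g\times g$ matrices
$\alpha,\beta,\gamma,\delta$ satisfying
\begin{equation}\label{eq:end}
\Pi\beta\Pi+\delta\Pi-\Pi\alpha-\gamma=0.
\end{equation}
There are countably many quadruples. It is therefore enough to show
that one which satisfies \eqref{eq:end} on all of $U$ represents
multiplication by an integer. By \eqref{eq:two}, the coefficient of
$t^2$ in \eqref{eq:end} gives
\[
(\tau\beta+\delta)\,F(x)F(x)^T=F(x)F(x)^T(\alpha-\beta\tau).
\]
Thus $F(x)$ is an eigenvector of both $\tau\beta+\delta$ and
$(\alpha-\beta\tau)^T$, with a common eigenvalue $\lambda$. This
eigenvalue is continuous in $x$ and takes finitely many values, so it
is constant. Since the $F(x)$ span $\nc^g$, we get
\[
\tau\beta+\delta=\alpha-\beta\tau=\lambda I.
\]
Taking imaginary parts gives
$(\im\tau)\beta=(\im\lambda)I=-\beta(\im\tau)$. Taking traces shows
that $\im\lambda=0$. Hence $\beta=0$ and $\alpha=\delta=\lambda I$,
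and then $\gamma=0$ by \eqref{eq:end}. This proves (2).

To prove (3), use Lemma~\ref{lm:gauss} to choose $Q\in I_2(C)$ such
that $Q(F')$ is not identically zero. By
Proposition~\ref{prop:torelli}, there is a holomorphic function $f$
near $\tau$ which vanishes on $\JJ_g$ and has differential $Q$ at
$\tau$. Shrink $U$ so that $f\circ\Pi$ is defined on it. By
Corollary~\ref{crl:normal}, this function is not identically zero, and
$\Pi(s)\notin\JJ_g$ wherever it does not vanish.
\end{proof}

\subsection{The converse of Mumford's theorem}

\begin{thm}\label{thm:main}
Let $\tau$ be a period matrix of a curve $C$ of genus $g\ge4$. The
following conditions are equivalent.
\begin{enumerate}
\item[(a)] The curve $C$ is hyperelliptic.
\item[(b)] Every $\tau'\in\HH_g$ at which exactly the same theta
constants vanish as at $\tau$ lies in $\JJ_g$.
\item[(c)] Every $\tau'$ sufficiently close to $\tau$ such that
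$\mu_m(\tau')=\mu_m(\tau)$ for all $m$ lies in $\JJ_g$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:mumford} shows that (a) implies (b), and clearly (b)
implies (c). If $C$ is not hyperelliptic, then (c) fails by parts (1)
and (3) of Theorem~\ref{thm:deform}.
\end{proof}

We now let the curve vary, and estimate how far a family of Jacobians
is from being a component of a vanishing locus.

\begin{thm}\label{thm:dim}
Let $g\ge4$, and let $Y$ be an irreducible, locally closed analytic
subset of $\HH_g$ contained in $\JJ_g\cap Z(\br)$. Suppose that $Y$
contains a period matrix of a non-hyperelliptic curve. Then $Y$ lies
in an irreducible component $Z$ of $Z(\br)$ with
\[
\dim Z\ge
\begin{cases}
\dim Y+1&\text{if }g=4,\\
\dim Y+2&\text{if }g\ge5.
\end{cases}
\]
\end{thm}

\begin{proof}
Choose a smooth non-hyperelliptic point $\tau$ of $Y$, and a small
connected neighborhood $B$ of $\tau$ in $Y$. By
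Proposition~\ref{prop:torelli}, there is a holomorphic family of
marked curves over $B$ whose fiber over $b$ has period matrix $b$.
Choose a relative coordinate $z$ on this family, and apply the
construction of Section~\ref{sec:covers} to all of the fibers. This
gives a holomorphic map $\Pi(b,x,t)$ on $B\times U$, where $U$ is a
small polydisc.

By Theorem~\ref{thm:mult}, the image of $\Pi$ lies in $Z(\br)$. Since
$B\times U$ is a connected manifold, the image lies in a single
irreducible component $Z$. We have $\Pi(b,x,0)=b$, so $Z$ contains $B$
and hence $Y$. It remains to bound the generic rank of $\Pi$ from
below.

Let $\rho$ be a holomorphic retraction of a neighborhood of $\tau$ in
$\HH_g$ onto $B$. By \eqref{eq:two}, $\rho(\Pi)=b+O(t^2)$. Thus
$b'=\rho(\Pi)$, $x$, and $t$ are coordinates near $(\tau,0,0)$, and
$b'=b$ when $t=0$.

Suppose that $g\ge5$. By Lemma~\ref{lm:gauss} and
Proposition~\ref{prop:torelli}, there are functions $f_1,f_2$
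vanishing on $\JJ_g$ near $\tau$ whose differentials $Q_1,Q_2$ at
$\tau$ give linearly independent functions $Q_1(F')$ and $Q_2(F')$.
Applying Corollary~\ref{crl:normal} to each fiber, we get
\[
f_k(\Pi)=t^4\,n_k(b',x,t),\qquad
n_k(\tau,x,0)=\frac{\pi i}{8}\,Q_k(F'(x)),
\]
with $n_k$ holomorphic. Keeping $b'=\tau$ fixed, we find
\[
\frac{\partial\bigl(f_1(\Pi),f_2(\Pi)\bigr)}{\partial(x,t)}
=4t^7\,\bigl(n_2\,\partial_xn_1-n_1\,\partial_xn_2\bigr)\big|_{t=0}
+O(t^8).
\]
The coefficient of $t^7$ is a nonzero multiple of the Wronskian of two
independent functions, so it is not identically zero. Hence the map
$(\rho,f_1,f_2)\circ\Pi$ has generic rank $\dim Y+2$, and
$\dim Z\ge\dim Y+2$.

For $g=4$ we use a single function $f_1$ with $Q_1(F')\not\equiv0$.
Then $\partial_tf_1(\Pi)$ is not identically zero, and
$(\rho,f_1)\circ\Pi$ has generic rank $\dim Y+1$.
\end{proof}

\begin{ex}
Bielliptic curves of genus $g\ge5$ are not hyperelliptic, and they
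depend on $2g-2$ parameters. By Theorem~\ref{thm:dim}, the theta
constants which vanish on all of them vanish on a family of abelian
varieties of dimension at least $2g$. In genus six, the involution
forces $40$ even theta constants to vanish, and Beauville \cite{Be2}
found a bielliptic curve with three more. By
Theorem~\ref{thm:deform}, these $43$ theta constants also vanish on an
abelian sixfold which is not a Jacobian and has endomorphism ring
$\nz$.
\end{ex}

\begin{rems}
\
\begin{enumerate}
\item The restrictions on the genus are needed. For $g\le3$ the set
$\JJ_g$ is open in $\HH_g$, so condition (c) of
Theorem~\ref{thm:main} holds for every curve. For $g=4$ it has
codimension one, so the case $\br=\mathbf0$ shows that $\dim Y+1$
cannot be replaced by $\dim Y+2$ in Theorem~\ref{thm:dim}.

\item If $C$ is hyperelliptic, then Theorems~\ref{thm:mumford}
and~\ref{thm:deform} show that the abelian varieties $A_{\Pi(s)}$ are
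again hyperelliptic Jacobians. The step which fails in this case is
Proposition~\ref{prop:torelli}.

\item Our results concern multiplicities at points of order two. They
do not rule out characterizations which use characteristics of higher
order, or the ranks of tangent cones as in \cite{AC,GSM}. They also do
not bound the number of vanishing theta constants of a
non-hyperelliptic curve, which is the question asked in \cite{Be2}.
\end{enumerate}
\end{rems}

\end{document}
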